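# Burnt pancakes and transpositions are hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that sorting signed permutations by prefix reversals (the burnt pancake problem) is NP-hard, and so is sorting by prefix transpositions. Unless P = NP, neither problem has a polynomial-time approximation scheme (PTAS). We also rule out a PTAS for ordinary pancake flipping and for sorting by transpositions. Finally, the signed inversion distance, with or without indels, becomes hard to approximate once transpositions are allowed at any cost below two inversions. At cost exactly two, a PTAS is known.

## 1. Introduction

A chromosome is modelled as a signed permutation: a word in which each marker $g$ occurs once, as $g$ or as $\bar g$. We write $\bar X$ for the word $X$ reversed with all signs changed. For unsigned permutations, $\bar X$ is just the reversal. The basic rearrangements, with $X$ and $Y$ nonempty, are
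$$\text{inversion: } WXZ\to W\bar XZ,\qquad \text{transposition: } WXYZ\to WYXZ .$$
They are *prefix* operations if $W$ is empty. A prefix inversion is a *flip*. A *scenario* is a sequence of operations turning one permutation into another, and the *distance* is the least cost of a scenario. Operations cost 1 unless stated otherwise.

Hannenhalli and Pevzner [2] computed the signed inversion distance in polynomial time. Willing, Stoye and Braga [1] extended this to insertions and deletions (indels). Their formula is an easily computed double-cut-and-join (DCJ) distance [3] plus a correction term. A DCJ may excise a circular chromosome, and the correction is the price of never doing so.

A central question of the field is how far this tractability extends. Does it survive if transpositions are added, or if operations are anchored at one end of the chromosome?

### Previous results

| Model | Known approximation | Known hardness |
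|---|---|---|
| Signed flips (burnt pancakes [4]) | 2 [5] | open |
| Prefix transpositions | 2 [6] | open |
| Unsigned flips | 2 [7] | NP-hard [8] |
| Transpositions | 11/8 [10]; see [11] | NP-hard [9] |
| Signed inversions, and transpositions of cost $\lambda$ | PTAS for $\lambda=2$ [12] | NP-hard for $\lambda\le 3/2$ [13] |

Burnt pancakes date from 1979. Bulteau, Fertin and Rusu [8] single them out as the last important related problem of open complexity; see also the overview in [16]. Polynomial algorithms are known for "simple" permutations [14] and for the prefix DCJ relaxation [15].

The unsigned inversion distance is hard to approximate [17]. To my knowledge, a PTAS had not been ruled out for any model in the table.

### New result

**Theorem 1.** For each model below there is $\varepsilon>0$ such that, given two permutations and a number $D$, it is NP-hard to distinguish distance at most $D$ from distance greater than $(1+\varepsilon)D$.

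- **(a)** Flips on signed permutations.
- **(b)** Prefix transpositions, either alone or together with signed or unsigned flips.
- **(c)** Flips on unsigned permutations.
- **(d)** Transpositions.
- **(e)** Signed inversions of cost 1 and transpositions of cost $\lambda$, for any fixed rational $0<\lambda<2$.

Even exact NP-hardness is new for (a), for prefix transpositions, and for (e) with $3/2<\lambda<2$.

The only external result used in the proof is the following.

**Gap 3SAT** (Feige [18, §2.1]). Consider CNF formulas in which each clause has three literals on distinct variables and each variable occurs in exactly five clauses. For some $\delta>0$, it is NP-hard to distinguish satisfiable formulas from *far* formulas, in which every assignment falsifies at least a $\delta$ fraction of the clauses.

### Method and credit

We use the "3DT-instances" of Bulteau, Fertin and Rusu [9], here called triple words. Building logical gates that pass letters to one another, with variable gates that are released later, is also their idea. Their analysis concerns scenarios that waste no move.

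We design new gates whose constraints are all certified by short circular chromosomes, which no scenario may create. Each wasted move can evade only a bounded number of these certificates. This gives (d) and (e). A repetition construction then transfers the gap to prefix operations.

## 2. Triple words, obstructions and schedules

A *triple word* has $3k$ distinct letters, partitioned into $k$ triples $t=(t_1,t_2,t_3)$. Put $t_1^+=t_2$, $t_2^+=t_3$ and $t_3^+=t_1$. A *factor* is a contiguous subword.

A triple is *ready* if, for one of its letters $a$, the word has the form
$$W\,a\,X\,a^+\,Y\,a^{++}\,Z,$$
where any of $W,X,Y,Z$ may be empty. *Firing* the triple produces $WYXZ$. The word is *collapsible* if all its triples can be fired in some order. Three facts are immediate.

- **(F1)** A two-letter factor remains a factor until one of its letters is fired.
- **(F2)** If $xa$ and $a^+y$ are factors and $x,y$ are outside the triple of $a$, then firing that triple makes $xy$ a factor.
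- **(F3)** Erasing the letters of a triple does not affect the readiness of other triples, and commutes with firing them.

### The associated permutations

Put markers $0,1,\dots,3k$ into the gaps of the word, including its two ends. Let $\alpha=0\,1\cdots 3k$. The letters now name the cuts of $\alpha$.

We use the standard *doubling* of a signed permutation [19]: replace $g$ by $g'g''$ and $\bar g$ by $g''g'$. The symbols $g',g''$ are the *ends* of $g$. A signed scenario induces an unsigned scenario, with the same types of operations, on the doubled words. The *graph* of a doubled word joins consecutive symbols. The edges $g'g''$ are called *inner*.

If the letter $a$ lies between markers $g$ and $h$, in this order, put $L(a)=g''$ and $R(a)=h'$. Define
$$\text{the old edge of } a:\ L(a)R(a),\qquad \text{the new edge of } a:\ L(a)R(a^+).$$
The three old and three new edges of a triple form an alternating hexagon. Different triples have vertex-disjoint hexagons.

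Call the word *realizable* if the inner and new edges form a single path. This can be tested in polynomial time. Read from $0'$, the path spells a permutation $\beta$ that starts with $0$, ends with $3k$, and has all signs positive.

**Lemma 2.** A collapsible word is realizable, and $k$ transpositions turn $\alpha$ into $\beta$.

*Proof.* Carry the markers along while firing. Every unfired letter stays between its two original markers. Each firing is therefore a transposition of the markers, and it replaces the old edges of the triple by its new edges. ∎

### Obstructions

An *obstruction* is a pair $(F,U)$ of disjoint nonempty sets of triples such that the new edges of $F$, the old edges of $U$ and the inner edges together contain a cycle. Such a cycle alternates between inner and non-inner edges. It represents a circular chromosome.

**Lemma 3.** In each case below, $(F,U)$ is an obstruction, provided $U$ is nonempty and disjoint from $F$.

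1. The word has a factor $a^+Ya$. The set $F$ consists of the triple of $a$, and $U$ of the triples meeting $Y$.
2. The word has disjoint factors $a^+Y_1b$ and $b^+Y_2a$. The set $F$ consists of the triples of $a$ and $b$, and $U$ of the triples meeting $Y_1Y_2$.

*Proof.* A factor $a^+Yb$ gives a path from $R(a^+)$ to $L(b)$, made of inner edges and the old edges of the letters of $Y$. In case 1 the new edge of $a$ closes this path into a cycle. In case 2 the new edges of $a$ and $b$ join the two paths into a cycle. ∎

A *schedule* is a linear order $\prec$ on a subset $S$ of the triples with the following property:

> For every obstruction $(F,U)$ with $F\cup U\subseteq S$, some member of $U$ precedes some member of $F$.

Triples outside $S$ are *omitted*.

**Proposition 4.** There are a constant $0<\eta\le1$ and a polynomial-time map from Gap 3SAT formulas to triple words such that:

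- if the formula is satisfiable, the word is collapsible;
- if the formula is far, every schedule omits at least $\eta k$ of the $k$ triples.

## 3. Proof of Proposition 4

### 3.1 Gates and wires

We build a directed network of gates. Each *wire* $w$ goes from one gate to another and is itself a triple, written
$$(w_1,w_2,w_3)=(\langle_w,\ \rangle_w,\ \bullet_w).$$
The two brackets lie in the sending gate. The slot $\bullet_w$ lies in the receiving gate.

Each gate may also have *private* triples, named $p,q,s$. For each input wire $w$, the receiver specifies a word $P_w$ of its own private letters, called the *payload*. The payload is initially stored in the sender.

Whenever $\langle_wP_w\rangle_w$ is a factor, $w$ is ready. Firing it deletes this factor and replaces $\bullet_w$ by $P_w$. Nothing else changes, whichever side the slot lies on.

There are five types of gate. Below, $e,f$ denote inputs and $v,w$ denote outputs.

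| Gate | Word | Input payloads |
|---|---|---|
| SOURCE | $\langle_w\,P_w\,\rangle_w$ | none |
| SINK | $\bullet_e$ | $P_e$ empty |
| AND | $p_1\,P_v\,\rangle_v\,q_3\,\langle_v\,\bullet_e\,q_2\,\bullet_f\,\rangle_w\,q_1\,\langle_w\,P_w\,s_3$ | $P_e=p_2,\ P_f=s_2p_3s_1$ |
| OR | $q_1\,p_1\,P_w\,\rangle_w\,\bullet_e\,\bullet_f\,\langle_w\,p_3\,q_3$ | $P_e=p_2,\ P_f=q_2$ |
| CHOICE | $q_1\,p_1\,P_w\,\rangle_w\,\langle_v\,p_2\,P_v\,\rangle_v\,\bullet_e\,\langle_w\,p_3\,q_3$ | $P_e=q_2$ |

The word of the network is the concatenation of its gate words, in any order. Every letter occurs exactly once.

Call a linear order of the wires *admissible* if:

- at each AND, both inputs precede both outputs;
- at each OR, the output lies between the two inputs;
- at each CHOICE, the input lies between the two outputs.

**Lemma 5.** If the network has an admissible order, its word is collapsible.

*Proof.* Temporarily erase the triple $p$ of each OR whose wires are ordered $f,w,e$, and of each CHOICE whose wires are ordered $v,e,w$.

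Fire the wires in the admissible order, and fire private triples as soon as they are reached in the traces below. In each trace, an output is fired only when its brackets enclose exactly its payload. The traces of different gates can therefore be interleaved.

*AND.* Once $e$ and $f$ have been fired, in either order, the gate evolves as follows:
$$\begin{aligned}
&p_1\,P_v\,\rangle_v\,q_3\,\langle_v\,p_2\,q_2\,s_2\,p_3\,s_1\,\rangle_w\,q_1\,\langle_w\,P_w\,s_3\\
\xrightarrow{p}\ &q_2\,s_2\,P_v\,\rangle_v\,q_3\,\langle_v\,s_1\,\rangle_w\,q_1\,\langle_w\,P_w\,s_3\\
\xrightarrow{q}\ &\langle_v\,s_1\,\rangle_w\,s_2\,P_v\,\rangle_v\,\langle_w\,P_w\,s_3\\
\xrightarrow{s}\ &\langle_v\,P_v\,\rangle_v\ \langle_w\,P_w\,\rangle_w .
\end{aligned}$$
The outputs can now be fired in either order.

*OR, order $e,w,f$:*
$$\xrightarrow{e,\,p}\ q_1\,\bullet_f\,\langle_w\,P_w\,\rangle_w\,q_3\ \xrightarrow{w}\ q_1\,\bullet_f\,q_3\ \xrightarrow{f,\,q}\ \text{empty}.$$

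*OR, order $f,w,e$.* Here $p$ is erased, so $P_e$ is empty:
$$q_1\,P_w\,\rangle_w\,\bullet_e\,\bullet_f\,\langle_w\,q_3\ \xrightarrow{f,\,q}\ \langle_w\,P_w\,\rangle_w\,\bullet_e\ \xrightarrow{w,\,e}\ \text{empty}.$$

*CHOICE, order $w,e,v$:*
$$\begin{aligned}
&\xrightarrow{p}\ q_1\,P_v\,\rangle_v\,\bullet_e\,\langle_w\,P_w\,\rangle_w\,\langle_v\,q_3\ \xrightarrow{w}\ q_1\,P_v\,\rangle_v\,\bullet_e\,\langle_v\,q_3\\
&\xrightarrow{e,\,q}\ \langle_v\,P_v\,\rangle_v\ \xrightarrow{v}\ \text{empty}.
\end{aligned}$$

*CHOICE, order $v,e,w$.* Here $p$ is erased:
$$\begin{aligned}
&q_1\,P_w\,\rangle_w\,\langle_v\,P_v\,\rangle_v\,\bullet_e\,\langle_w\,q_3\ \xrightarrow{v}\ q_1\,P_w\,\rangle_w\,\bullet_e\,\langle_w\,q_3\\
&\xrightarrow{e,\,q}\ \langle_w\,P_w\,\rangle_w\ \xrightarrow{w}\ \text{empty}.
\end{aligned}$$

Sources and sinks vanish when their wires are fired. So the word with the erasures collapses.

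By (F3), the same firings are legal in the original word, and they leave only the erased triples. For each erased $p$, the original word has the factors $q_1p_1$ and $p_3q_3$. By (F1) and (F2), $p_3p_1$ is a factor from the firing of $q$ until the firing of $p$. This makes $p$ ready wherever $p_2$ lies. Hence the remaining triples can be fired in any order. ∎

**Lemma 6.** Suppose a schedule contains all wires and private triples of a gate.

- At an AND, both inputs precede both outputs.
- At an OR, some input precedes the output.
- At a CHOICE, the input precedes some output.

*Proof.* We apply Lemma 3 to factors of the initial word.

*AND.* The factors $\rangle_v\,q_3\,\langle_v$ and $\rangle_w\,q_1\,\langle_w$ give $q\prec v$ and $q\prec w$. The factor $q_3\,\langle_v\,\bullet_e\,q_2$ shows that $v$ or $e$ precedes $q$, so $e\prec q$. The factor $q_2\,\bullet_f\,\rangle_w\,q_1$ shows that $f$ or $w$ precedes $q$, so $f\prec q$.

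*OR.* The factor $\rangle_w\,\bullet_e\,\bullet_f\,\langle_w$ gives the obstruction $(\{w\},\{e,f\})$.

*CHOICE.* The factors $\rangle_w\,\langle_v$ and $\rangle_v\,\bullet_e\,\langle_w$ give the obstruction $(\{v,w\},\{e\})$. ∎

A *hub* with $a\ge1$ inputs and $b\ge0$ outputs is a chain of $a+b$ AND gates, each wired to the next. Each of the first $a$ gates receives one external input. Each of the last $b$ gates sends one external output. Unused ports are attached to sources and sinks, which count as part of the hub.

In a schedule containing all triples of a hub, every external input precedes every external output, by Lemma 6.

Conversely, any order in which the external inputs precede the external outputs extends admissibly to the hub. Put source wires first and sink wires last. Put the chain wires, in order, just after the last external input.

### 3.2 The network of a formula

For each variable $x$, build:

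- a CHOICE gate with input $z_x$ and outputs $o_x,o_{\neg x}$;
- for each literal $\ell\in\{x,\neg x\}$, a hub with input $o_\ell$ and one output $(\ell,C)$ for each clause $C$ containing $\ell$;
- a hub with output $z_x$ and one input $(C,x)$ for each clause $C$ containing the variable $x$.

For each clause $C=\ell_1\vee\ell_2\vee\ell_3$, build:

- an OR gate with inputs $(\ell_1,C),(\ell_2,C)$ and output $y_C$;
- an OR gate with inputs $y_C,(\ell_3,C)$ and output $o_C$;
- a hub with input $o_C$ and outputs $(C,x)$ for the three variables $x$ of $C$.

If the formula has $m$ clauses, the word has $k\le cm$ triples, for an absolute constant $c\ge1$.

**Satisfiable formulas.** Fix a satisfying assignment and select a true literal $\ell_C$ in each clause. Order the named wires in four phases.

1. List $o_\ell$ for all true literals $\ell$.
2. For each clause $C$, list $(\ell_C,C)$, then $y_C$ if $\ell_C\ne\ell_3$, then $o_C$, then the three wires $(C,x)$.
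3. List all $z_x$, then $o_\ell$ for all false literals $\ell$.
4. For each clause $C$, list the remaining wires among $(\ell_1,C),\,y_C,\,(\ell_2,C),\,(\ell_3,C)$, in this order.

This order satisfies the conditions at all OR and CHOICE gates, and the inputs of every hub precede its outputs. It therefore extends to an admissible order. By Lemma 5 the word is collapsible.

**Far formulas.** Consider a schedule omitting $r$ triples. Call a clause *intact* if the schedule contains all wires and private triples of the gates built for it and for its three variables. Each triple is relevant to at most five clauses, so at most $5r$ clauses are not intact.

Set $x$ true exactly when $o_x$ and $o_{\neg x}$ are both scheduled and $o_x\prec o_{\neg x}$. Let $C$ be intact. By Lemma 6, some literal $\ell$ of $C$, with variable $x$, satisfies
$$o_\ell\prec(\ell,C)\prec o_C\prec(C,x)\prec z_x .$$
The wire $z_x$ precedes some output of its CHOICE gate, and that output cannot be $o_\ell$. So $o_\ell$ is the earlier of the two outputs, and $\ell$ is true.

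Every intact clause is thus satisfied. Hence $5r\ge\delta m$, and Proposition 4 holds with $\eta=\delta/(5c)$. ∎

If the word is not realizable, the formula is unsatisfiable by Proposition 4 and Lemma 2. In that case our reductions output a fixed no-instance. From now on we assume that $\beta$ exists.

## 4. Transpositions: proof of (d) and (e)

The following counting lemma confines the effect of wasted moves.

**Lemma 7.** Suppose edge removals and additions transform a simple graph $G$ into a simple graph $G^*$ on the same vertices. Intermediate multigraphs are allowed. Let the total number of removals be $|G\setminus G^*|+E$.

Then all but at most $2E$ vertices are *quiet*. This means that the only changes at the vertex are one removal of each incident edge of $G\setminus G^*$ and one addition of each incident edge of $G^*\setminus G$.

*Proof.* Each pair in $G\setminus G^*$ must be removed at least once, and other pairs need not be removed. At most $E$ pairs are removed more often than this minimum. For every remaining pair, its initial and final multiplicities force exactly one addition if it lies in $G^*\setminus G$, and none otherwise. Exclude the endpoints of the at most $E$ exceptional pairs. ∎

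**Lemma 8.** Suppose a signed scenario from $\alpha$ to $\beta$ uses $i$ inversions and $j$ transpositions. Then $i+2j\ge2k$, and some schedule omits at most $2(2i+3j-3k)$ triples.

*Proof.* Close each permutation into a circle using one extra marker. The graph of the doubled chromosome is then always a single cycle through all the ends. An inversion replaces two non-inner edges, and a transposition replaces three.

The first claim is the standard cycle bound. The non-inner edges of the current chromosome and those of $\beta$ are two perfect matchings. Their union consists of $k+2$ alternating cycles initially and $3k+2$ finally, counting a shared edge as a cycle. Replacing $h$ matching edges destroys at least one cycle and creates at most $h$. Thus $i+2j\ge2k$.

For the second claim, apply Lemma 7 with $E=2i+3j-3k$. Let $S$ consist of the triples whose six hexagon vertices are all quiet. It omits at most $2E$ triples.

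Fix $t\in S$. Between operations, each vertex of its hexagon has its inner edge and exactly one other edge, which is either its old edge or its new edge. So the hexagon contains either all three old edges or all three new edges. By quietness it switches exactly once. The switch removes three edges, so different triples of $S$ switch in different operations. Order $S$ by switching time.

Suppose an obstruction $(F,U)$ inside $S$ had all of $F$ before all of $U$. Just after the last switch in $F$, the graph would contain the obstruction's cycle. That cycle avoids the extra marker, which is impossible. So the order is a schedule. ∎

If the formula is satisfiable, $k$ transpositions suffice, by Lemma 2. If it is far, Proposition 4 and Lemma 8 show that every scenario satisfies
$$2i+3j-3k\ \ge\ \eta k/2. \tag{1}$$

**Part (d).** Put $i=0$ in (1). This gives $j\ge(1+\eta/6)k$, against $k$ in the satisfiable case.

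**Part (e).** Write the cost of a scenario as $i+\lambda j=\lambda k+\Delta$. Since $i+2j\ge2k$,
$$\Big(1-\frac\lambda2\Big)i=(i+\lambda j)-\frac\lambda2(i+2j)\le\Delta .$$
Also $j\le k+\Delta/\lambda$. For a far formula, (1) now gives
$$\frac{\eta k}{2}\le\Big(\frac4{2-\lambda}+\frac3\lambda\Big)\Delta .$$
So $\Delta$ is at least a fixed positive multiple of $k$. In the satisfiable case the distance is at most $\lambda k$. ∎

## 5. Prefix operations: proof of (a), (b) and (c)

Let $K=\lceil32/\eta\rceil$, and number the triples $1,\dots,k$. Take $K$ copies of the pair $(\alpha,\beta)$ on disjoint sets of markers.

In copy $j$ of $\alpha$, insert a new *dummy* marker $d_{t,j}$ at the cut $t_1$, for every triple $t$. Call the result $\alpha_j$. Let $\beta_j$ be copy $j$ of $\beta$. Define
$$D_t=d_{t,1}\cdots d_{t,K},\qquad \alpha^*=\alpha_1\cdots\alpha_K,\qquad \beta^*=D_1\cdots D_k\,\beta_1\cdots\beta_K .$$
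All signs are positive. Put $B=4kK$.

### 5.1 Short scenarios for collapsible words

**Lemma 9.** If the word is collapsible, then $\alpha^*$ can be turned into $\beta^*$ by at most $B+8k$ signed flips. It can also be turned into $\beta^*$ by at most $B/2+3k$ prefix transpositions.

*Proof.* Follow a collapsing order, with one round per triple. We maintain the following form between rounds:

- The permutation begins with the blocks $D_t$ of the fired triples, in increasing order of $t$.
- These are followed by the $K$ copies of the current permutation from the proof of Lemma 2. The dummies of unfired triples are still at their cuts.

The round for $t$ must perform its transposition in every copy, extract its dummies, and put $D_t$ in place.

*Flips.* Each arrow below is one flip:
$$WdXYZ\to\bar WdXYZ\to\bar X\bar dWYZ\to\bar Y\bar WdXZ\to\bar dWYXZ, \tag{2}$$
$$WXdYZ\to\bar X\bar WdYZ\to\bar Y\bar dWXZ\to\bar WdYXZ\to\bar dWYXZ. \tag{3}$$
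Omitting $d$ in (3) performs any transposition with at most four flips. Any inversion takes at most three:
$$WXZ\to\bar X\bar WZ\to X\bar WZ\to W\bar XZ .$$

The dummy of $t$ lies at the first, second or third of its cuts, counted from the left. The case is the same in every copy.

In the first two cases, apply (2) or (3) for $j=1,\dots,K$. This builds $\bar D_t$ at the front. Flip it, and move it into place with one transposition. This takes at most $4K+5$ flips.

In the third case, first flip the whole permutation. The dummy now lies at the first cut and has negative sign. Apply (2) for $j=K,\dots,1$. The result is $D_t\bar V$, where $V$ is the desired outcome of the round with $D_t$ deleted. One inversion and one transposition finish the round. This takes at most $1+4K+3+4=4K+8$ flips.

*Prefix transpositions.* During the round, write the permutation as $VQ$. Here $Q$ holds the dummies extracted in this round and is initially empty. We track $V$ only up to cyclic rotation.

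For $j=K,\dots,1$, write $V=A_1dA_2$ with $d=d_{t,j}$. At most one prefix transposition produces $A_2A_1dQ$. The word $A_2A_1$ starts just after the cut $t_1$ of copy $j$. Since $t$ is ready, $A_2A_1=XYZ$ with the cut $t_2$ between $X$ and $Y$ and the cut $t_3$ between $Y$ and $Z$.

A second prefix transposition produces $YXZ\,dQ$. As a cyclic word, $YXZ$ has the three new adjacencies of $t$ in place of the old ones. Continue with $YXZ$ as $V$ and $dQ$ as $Q$.

At the end $Q=D_t$. At most one prefix transposition restores the correct rotation of $V$. At most two more move $D_t$ into place, because any transposition factors as $WXYZ\to XWYZ\to WYXZ$. The round takes at most $2K+3$ operations. ∎

### 5.2 Every short scenario yields a schedule

We prove the lower bound for unsigned operations on the doubled words. These operations may even cut inner edges.

**Lemma 10.** Suppose $n_1$ unsigned flips and $n_2$ prefix transpositions, in any order, turn the doubling of $\alpha^*$ into the doubling of $\beta^*$. Put $E=n_1+2n_2-B$. Then some schedule omits at most $2E/K$ triples.

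*Proof.* Flips of a single symbol do nothing, and discarding them only lowers $E$. So assume there are none. Append a fixed sentinel to the right end of each word. The graph of the word is a path, whose first vertex we call the *top*.

**Step 1: pivots.** A *pivot* acts on a multigraph with a distinguished top vertex $x$. It removes an edge $yz$ with $z\ne x$, adds the edge $yx$, and makes $z$ the top.

Flipping a prefix $x\cdots z$ that is followed by $y$ is one pivot.

A prefix transposition $XYZ\to YXZ$ is two pivots. Let $x_1,x_2$ be the first and last symbols of $X$, and $y_1,y_2$ those of $Y$. Let $z$ be the first symbol of $Z$, possibly the sentinel. The first pivot replaces $y_2z$ by $y_2x_1$ and makes $z$ the top. The second replaces $x_2y_1$ by $x_2z$ and makes $y_1$ the top.

We obtain multigraphs $G_0,\dots,G_N$ with $N=B+E$, where pivot $n$ leads from $G_{n-1}$ to $G_n$. Moreover:
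$$\text{of any two consecutive graphs, at least one is a path.} \tag{4}$$

**Step 2: chains.** For a triple $t$ in copy $j$, with $d=d_{t,j}$, define its *chain* on eight vertices:
$$d'\;-\;L(t_1)\;\cdots\;R(t_2)\;-\;L(t_2)\;\cdots\;R(t_3)\;-\;L(t_3)\;\cdots\;R(t_1)\;-\;d''.$$
The four solid edges lie in $G_0\setminus G_N$. The three dotted edges are the new edges of $t$ and lie in $G_N\setminus G_0$.

The chains are vertex-disjoint, and none contains the top of $G_0$. Their solid edges make up all of $G_0\setminus G_N$, so $|G_0\setminus G_N|=B$.

The other edges of $G_N\setminus G_0$ join each dummy to its successor in $\beta^*$. Since $K\ge2$, consecutive dummies in $\beta^*$ belong to different copies. Therefore:
$$\text{no edge of } G_N\setminus G_0 \text{ joins two different chains of the same copy.} \tag{5}$$

Each pivot removes one edge. By Lemma 7, at most $2E$ vertices are not quiet. Fix a copy in which at most $2E/K$ chains contain such a vertex. Let $S$ be the set of triples whose chains in this copy are entirely quiet.

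**Step 3: each quiet chain occupies four consecutive pivots.** Let $t\in S$. Let $xy$ be a dotted edge of its chain, added by pivot $n$, where $x$ is the top of $G_{n-1}$.

Pivot $n$ removes an edge at $y$. By quietness, this is the solid edge at $y$. Since $x$ is not the initial top, it became the top through pivot $n-1$, which removed an edge at $x$. By quietness, this is the solid edge at $x$.

So successive solid edges of the chain are removed at times differing by exactly one, and the dotted edge between them is added at the later time. The four removal times are distinct. They therefore form an interval $I_t$ of four consecutive integers, during which all three dotted edges are added. Different triples of $S$ have disjoint intervals, because each pivot removes only one edge.

**Step 4: the intervals do not touch.** Suppose $t,u\in S$, with $I_t$ ending at $n$ and $I_u$ starting at $n+1$. The top of $G_n$ is an endpoint of the edge removed by pivot $n$, so it lies in the chain of $t$. Pivot $n+1$ joins it to a vertex in the chain of $u$. By quietness the added edge lies in $G_N\setminus G_0$. This contradicts (5).

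**Step 5: the schedule.** Order $S$ by the intervals $I_t$. Suppose an obstruction $(F,U)$ inside $S$ had all of $F$ before all of $U$. Let $n$ be the end of the last interval of $F$. By Step 4, no interval of $U$ starts before $n+2$.

Both $G_n$ and $G_{n+1}$ then contain:

- the dotted edges of the chains of $F$;
- the solid edges of the chains of $U$;
- the inner edges at all vertices of these chains, since those vertices are quiet.

Both graphs therefore contain the obstruction's cycle. Here the old edge of a letter $u_1$ with $u\in U$ appears as the path $L(u_1),d',d'',R(u_1)$ through its dummy. This contradicts (4). So the order is a schedule. ∎

### 5.3 The gap

For signed models, output $(\alpha^*,\beta^*)$. For unsigned models, output their doublings. Scenarios on $(\alpha^*,\beta^*)$ induce scenarios on the doublings, so Lemmas 9 and 10 apply to both outputs.

If the formula is satisfiable, use Lemma 9 and $2/K\le\eta/16$. If it is far, Proposition 4 and Lemma 10 give $2E/K\ge\eta k$, that is,
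$$n_1+2n_2\ \ge\ B+\frac{\eta kK}{2}\ =\ \Big(1+\frac\eta8\Big)B .$$
The distances therefore satisfy the following bounds.

| Operations | Satisfiable formula | Far formula |
|---|---|---|
| Signed or unsigned flips | $\le(1+\eta/16)B$ | $\ge(1+\eta/8)B$ |
| Prefix transpositions, with or without flips | $\le(1+\eta/16)B/2$ | $\ge(1+\eta/8)B/2$ |

This proves (a), (b) and (c), and completes the proof of Theorem 1. ∎

## 6. Consequences and limits

**Indels.** Theorem 1 remains true if indels are added under the rules of [1], where common markers cannot be deleted and duplicates cannot be created. Our two permutations have the same markers. Erasing all other markers from a scenario removes its indels and turns each rearrangement into one of the same type or into no change. So indels do not alter the distance. In particular, adding transpositions of cost $\lambda<2$ to the inversion-indel model destroys even approximability to arbitrary precision, unless P = NP.

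**The threshold $\lambda=2$.** Lemma 8 was proved on circular chromosomes, and it uses only the number of adjacencies an operation cuts. So (e) also holds for circular chromosomes, and when other three-cut operations, such as inverted transpositions, are allowed at cost $\lambda$. The hardness range ends exactly at the weight $\lambda=2$ of Eriksen's PTAS [12].

**The correction term.** The signed prefix DCJ distance is computable in polynomial time [15]. Its difference from the burnt pancake distance is the analogue of the correction term computed in [1]. Our signed instances have $n=K(4k+1)$ markers and a gap of at least $\eta B/16$. So this correction is NP-hard to estimate within an additive error of some constant times $n$.

**What remains open.** Our constants $\varepsilon$ are very small and have not been optimized. The best achievable approximation ratios remain unknown. We do not settle the exact complexity of the weighted problem for $2\le\lambda<3$. For $\lambda\ge3$ it is the inversion distance, since three inversions simulate a transposition. We also do not address the multichromosomal indel problem proposed in [1].
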